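\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ball}{\overline{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}[1]{\textbf{#1}}
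\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\title{Infinitary primitive positive definability over the real numbers with non-convex relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over the real vector space with constants, infinitary primitive positive definitions amount to taking affine images, affine preimages and arbitrary intersections. Meyer showed that the convex sets form six classes under this kind of interdefinability.

We remove the assumption of convexity. Finite unions of convex sets, and in particular semilinear sets, form exactly twelve classes. The same classes contain every o-minimal set that defines a compact interval, and every o-minimal set that is bounded or has an interior point. Some assumption is needed, since subanalytic plane curves give continuum many classes. For arbitrary relations, we show that the definably closed families containing a bounded open interval and a two-point set correspond exactly to the vector bornologies on the real line.

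All these families are determined by their polymorphisms of countable arity. We also give a family which is not determined by its polymorphisms of any arity.
\end{abstract}

\tableofcontents

\section{Introduction}
Which sets can be obtained from a given set $S\subset\IR^n$ by affine images, affine preimages and arbitrary intersections? In logical terms, these are the relations with an infinitary primitive positive definition from $S$, addition, scalar multiplication and constants. For convex $S$, Meyer \cite{Mey24} found that there are six possible answers. We study the question without convexity.

A non-convex set can define a lot. Take a circle, without the disc it bounds. A projection turns it into a compact interval, and a line cuts two points out of it. From two points we get the vertices of a simplex, and thus every finite set as an affine image. Adding small cubes to finite sets and intersecting the results, we reach every compact set. Hence a circle is interdefinable with a torus, and with the union of an interval and a point.

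We show that every finite union of convex sets is interdefinable with exactly one of twelve sets. Six of them are the convex sets found by Meyer. The others are
\begin{enumerate}
\setcounter{enumi}{6}
\item two points $\{0,1\}$,
\item a cross $(\IR\times\{0\})\cup(\{0\}\times\IR)$,
\item a compact interval with a point $[0,1]\cup\{2\}$,
\item a line with a segment $(\IR\times\{0\})\cup(\{0\}\times[0,1])$,
\item an open interval with a point $(0,1)\cup\{2\}$, and
\item a punctured line $\IR\setminus\{0\}$.
\end{enumerate}
The list also covers all semialgebraic and o-minimal sets which define $[0,1]$, as every non-affine convex set does. Section \ref{SecResults} states this together with a theorem on arbitrary relations and two counterexamples which mark the limits of the classification. The proofs occupy Sections \ref{SecRep} to \ref{SecFinal}.

Two other notions of definability have been studied for similar structures. Finite primitive positive definitions underlie the complexity classifications of Bodirsky, Jonsson and von Oertzen \cite{BJO12} and of Jonsson and Thapper \cite{JT16}. As in those papers, our case distinctions depend on the definable subsets of a line. For first-order definability, Abu Saleh and Peterzil \cite{AP22} determined the finitely many reducts of a real closed field which expand its vector space structure.

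\section{General definitions}
We collect the notation and the known results that will be used.

\subsection{Notions from linear algebra and geometry}
A \de{form} is a linear map $\IR^n\to\IR$. For a vector subspace $V$, the space of forms vanishing on $V$ is denoted by $V^0$. We write $\ball_r$ for the closed ball of radius $r$ around $0$, and $X+Y$ for $\{x+y\mid x\in X,y\in Y\}$. Points count as intervals, and $0\in\IN$.

We call a set \de{o-minimal} if it is first-order definable, with parameters, in some o-minimal expansion of the real field. Examples are the semialgebraic sets and the sets of the structure $\IR_{\mathrm{an}}$, in which the restrictions of analytic functions to compact cubes are definable. The following facts hold in every such expansion \cite{Dri98,DM96}.
\begin{itemize}
\item Sets and functions admit finite decompositions into $C^r$ cells for every finite $r$. In particular, the number of connected components is finite, and it is bounded in a first-order definable family.
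\item For every $X\subset\IR^n$ of the structure there are $r_0>0$ and a first-order definable homeomorphism
\begin{equation}\label{EqConic}
h\colon F\times[r_0,\infty)\to\{x\in X\mid \|x\|\ge r_0\}\quad\text{with}\quad\|h(y,r)\|=r.
\end{equation}
This is the trivialisation theorem \cite[Chapter 9]{Dri98} applied to the norm.
\end{itemize}

\subsection{Definability and polymorphisms}
\begin{definition}
A \de{pp-family} is a family of subsets of the spaces $\IR^n$ which contains $\emptyset$ and $\IR$ and is closed under affine images, affine preimages and arbitrary intersections. The smallest pp-family containing a collection $\Sigma$ of sets is denoted by $\langle\Sigma\rangle$. We say that $\Sigma$ \de{defines} the members of $\langle\Sigma\rangle$. Two sets are \de{interdefinable} if each defines the other.
\end{definition}

By \cite[Theorem 3.2]{Mey24}, the members of $\langle\Sigma\rangle$ are exactly the relations given by formulas built from affine equations and the relations in $\Sigma$ by means of $\exists$ and arbitrary conjunctions, with finitely many free variables at each step. In particular, a pp-family contains all affine subspaces and is closed under products and sums.

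\begin{definition}
Let $f\colon\IR^I\to\IR$ be linear with $f(\one)=1$, where $\one$ is the constant function. We apply $f$ coordinatewise to maps $x\colon I\to\IR^n$. It \de{preserves} $S\subset\IR^n$ if $x(I)\subset S$ implies $f(x)\in S$. It is a \de{polymorphism} of arity $I$ of a pp-family if it preserves all members.
\end{definition}

The sets preserved by such a map form a pp-family. We use the convex classification in the following form.

\begin{thm}[{\cite[Theorems 3.1 and 3.2, Corollary 7.5]{Mey24}}]\label{ThmMeyer}
The pp-families consisting of convex sets form a chain $\cC_1\subsetneq\dots\subsetneq\cC_6$. They are generated, in this order, by
\begin{gather*}
\{0\},\qquad [0,1],\qquad (0,1),\qquad ((-1,1)\times(0,1))\cup\{(0,0)\},\\
(\IR\times(0,1))\cup\{(0,0)\},\qquad [0,\infty).
\end{gather*}
The family $\cC_1$ consists of the affine subspaces and $\emptyset$, and $\cC_6$ consists of all convex sets. Each $\cC_i$ equals the family of sets preserved by its polymorphisms of arity $\IN$.
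\end{thm}

\subsection{The non-convex families}
\begin{definition}
A set is \de{tame} if it is a finite union of sets each of which is convex or o-minimal.
\end{definition}
A tame set has finitely many connected components and meets every line in a finite union of intervals.

\begin{definition}
A \de{slab} is a set $\{x\in\IR^n\mid\alpha\le\ell(x)\le\beta\}$, where $\ell$ is a form and $\alpha,\beta\in\IR$. A set is \de{narrow} if it is covered by finitely many slabs with $\ell\neq0$. We denote by
\begin{itemize}
\item $\cF$ the sums of a finite set and a vector subspace,
\item $\cU$ the finite unions of affine subspaces,
\item $\cK$ the sums of a compact set and a vector subspace,
\item $\cL$ the arbitrary intersections of finite unions of slabs,
\item $\cB$ the sums of a bounded set and a vector subspace, and
\item $\cP$ all subsets of all $\IR^n$.
\end{itemize}
\end{definition}

\begin{definition}\label{DefBorn}
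A \de{bornology} is a family $\cI$ of subsets of $\IR$ which contains the bounded sets and is closed under subsets, sums and real multiples. The family $\cB_\cI$ consists of all $S\subset\IR^n$ for which there is a vector subspace $V$ such that $S+V=S$ and $\ell(S)\in\cI$ for all $\ell\in V^0$.
\end{definition}
These are the vector bornologies on $\IR$ in the sense of functional analysis. The smallest one gives $\cB_\cI=\cB$ and the largest one gives $\cB_\cI=\cP$.

\section{Results overview}\label{SecResults}
The first theorem extends the classification from convex sets to tame sets.

\begin{thm}\label{ThmTwelve}
Let $\Sigma$ be any collection of tame sets, and assume that
\begin{equation}\label{EqAss}
\Sigma\text{ defines }[0,1]\quad\text{or}\quad\Sigma\subset\cU.
\end{equation}
Then $\langle\Sigma\rangle$ is one of the following twelve distinct pp-families. All inclusions between them are given by paths in the diagram.
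\[
\begin{tikzcd}
\cC_1\ar[r]\ar[d]&\cC_2\ar[r]\ar[d]&\cC_3\ar[r]&\cC_4\ar[r]\ar[d]&\cC_5\ar[r]&\cC_6\ar[d]\\
\cF\ar[r]\ar[d]&\cK\ar[rr]\ar[d]&&\cB\ar[rr]&&\cP\\
\cU\ar[r]&\cL\ar[urrrr,bend right=8]&&&&
\end{tikzcd}
\]
The families $\cF,\cU,\cK,\cL,\cB,\cP$ are generated, in this order, by the sets 7 to 12 of the introduction.

Assumption \eqref{EqAss} holds automatically if each member of $\Sigma$ is a finite union of convex sets, or is bounded, or has an interior point.
\end{thm}

Each of the twelve families contains $[0,1]$ or is contained in $\cU$, so \eqref{EqAss} is also necessary for the conclusion. One might hope that it holds for all o-minimal sets. This is false.

\begin{thm}\label{ThmCurves}
There is a real entire function $g$ such that the sets
\[
S_r=\{(x,y)\in\IR^2\mid xy=0\}\cup\{(t,g(t))\mid 0\le t\le r\},\qquad 0<r<1,
\]
are pairwise not interdefinable. None of them defines $[0,1]$ or lies in $\cU$.
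\end{thm}

We do not know whether \eqref{EqAss} can fail for a semialgebraic set. The next theorem makes no tameness assumption.

\begin{thm}\label{ThmGeneral}
Let $\tau$ be a pp-family containing $[0,1]$. Exactly one of the following holds.
\begin{enumerate}
\item $\tau$ is one of $\cC_2,\dots,\cC_6$.
\item $\tau=\cB_\cI$ for a bornology $\cI$.
\item $\tau$ contains all compact sets and contains only closed sets.
\item $\tau$ contains a non-convex dense subset of $[0,1]$, and every member of $\tau$ which meets all lines in $G_\delta$ sets is convex.
\end{enumerate}
Moreover, $\cI\mapsto\cB_\cI$ is an order isomorphism from the bornologies onto the pp-families containing $(0,1)$ and $\{0,1\}$.
\end{thm}

We do not give a list of all families in cases 3 and 4. For $G_\delta$ sets together with the open interval, however, neither case occurs, and the answer is explicit.

\begin{cor}\label{CorGdelta}
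Let $S\subset\IR^n$ be a non-convex $G_\delta$ set, for instance an open or a closed one. Let $V$ be the largest vector subspace with $S+V=S$, and let $\cI$ be the bornology generated by the sets $\ell(S)$ with $\ell\in V^0$. Then $\langle S,(0,1)\rangle=\cB_\cI$. If $S$ is open, then $\langle S\rangle=\cB_\cI$.
\end{cor}

The description by linear maps extends to the first three cases, but not to the fourth.

\begin{thm}\label{ThmPoly}
Let $\tau$ be one of the twelve families, or any family in cases 1 to 3 of Theorem \ref{ThmGeneral}. Then a set belongs to $\tau$ if and only if all polymorphisms of $\tau$ of arity $\IN$ preserve it.

In contrast, the set $\IA$ of real algebraic numbers does not belong to $\langle\IQ,[0,\infty)\rangle$, although it is preserved by all polymorphisms of this family, of every arity.
\end{thm}

\subsection{Examples}
\begin{example}
By Theorem \ref{ThmTwelve}, an infinite, bounded, non-convex semialgebraic set generates $\cK$ if it is closed and $\cB$ otherwise. The set $\{(x,y)\mid |xy|\le1\}$ generates $\cL$. The parabola $\{(x,x^2)\mid x\in\IR\}$ is non-convex and projects onto a ray, so it defines every subset of every $\IR^n$.
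\end{example}

\begin{example}
There are at least continuum many families in case 2 of Theorem \ref{ThmGeneral}. For infinite $J\subset\IN$, put $T_J=\{j!\mid j\in J\}$. The bornology generated by $T_J$ consists of the subsets of the sets $\lambda_1T_J+\dots+\lambda_kT_J+[-r,r]$. After collecting equal factorials in such a sum, only finitely many coefficients can occur, and the largest factorial with a nonzero coefficient determines the order of magnitude. So the sum contains $j!$ for only finitely many $j\notin J$. Sets $J$ with infinite symmetric difference therefore give different bornologies.
\end{example}

\subsection{Overview of the proof}
Section \ref{SecRep} obtains the interval, the two-point set and finite unions from a given relation. Section \ref{SecArb} determines what can be defined from them. Its main steps are the description of all families above $\cB$, and the proof that the tame sets in case 3 lie in $\cL$. Section \ref{SecNon} shows that our families are pp-families and constructs the counterexamples. The remaining statements are deduced in Section \ref{SecFinal}.

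\section{Defining the representatives}\label{SecRep}
From now on, $\tau$ denotes a pp-family. We first prepare two geometric lemmas for the study of $\cL$.

\subsection{Geometric considerations}
For an ultrafilter $p$ on $\IR^n$, let $N(p)$ be the space of forms with a finite limit along $p$, and put
\[
A(p)=\{a\in\IR^n\mid \ell(a)=\lim\nolimits_p\ell\text{ for all }\ell\in N(p)\}.
\]
This is a nonempty affine subspace, and the forms which are constant on it are those in $N(p)$. It equals the intersection of the slabs in $p$. It is the ultrafilter version of the \de{asymptotic flat} of Peterzil and Starchenko \cite{PS18}.

\begin{lemma}\label{LemFlat}
\begin{enumerate}
\item A set $S$ is in $\cL$ if and only if $A(p)\subset S$ for every ultrafilter $p$ containing $S$.
\item If $g$ is affine and $gp$ is the image ultrafilter, then $g(A(p))=A(gp)$.
\end{enumerate}
\end{lemma}
\begin{proof}
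If $S\in p$ and a finite union of slabs contains $S$, then one of the slabs is in $p$ and contains $A(p)$. This proves one direction of 1. If $S\notin\cL$, there is $a\notin S$ such that no finitely many slabs avoiding $a$ cover $S$. Some ultrafilter $p$ then contains $S$ and the complements of all these slabs, and $a\in A(p)$.

In 2 we may assume that $g$ is linear. A form $\ell$ is in $N(gp)$ if and only if $\ell\circ g\in N(p)$, and the limits agree. This gives $g(A(p))\subset A(gp)$. Let $b\in A(gp)$. The rule $\ell\circ g\mapsto\ell(b)$ is well defined, and it agrees with $\lim_p$ whenever $\ell\circ g\in N(p)$. So this rule and $\lim_p$ have a common linear extension to all forms. The extension is evaluation at a point $a$, which satisfies $a\in A(p)$ and $g(a)=b$.
\end{proof}

For $X\subset\IR^d$, a unit vector $v$ and $R,\epsilon>0$, write
\[
X(v,R,\epsilon)=\{z\in\IR^d\mid z+[0,R]v\subset X+\ball_\epsilon\}.
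\]
If $X$ is convex or o-minimal, then so is this set.

\begin{lemma}\label{LemSegments}
Let $d\ge1$, and let $X\subset\IR^d$ be convex or o-minimal and not narrow. There is a unit vector $v$ such that none of the sets $X(v,R,\epsilon)$ is narrow.
\end{lemma}
\begin{proof}
The set $X$ is unbounded. If it is convex, there is a unit vector $v$ with $\overline X+[0,\infty)v\subset\overline X$, and then $X\subset X(v,R,\epsilon)$.

Let $X$ be o-minimal, take $h$ from \eqref{EqConic}, and fix $j\ge1$. Partition the unit sphere into finitely many semialgebraic parts of diameter at most $j^{-2}$, and let $W$ contain one point from each part. By cell decomposition there is $N$ such that each curve $r\mapsto h(y,r)$ is cut by at most $N$ points into $C^1$ arcs on each of which the unit tangent stays in one part. Here the derivative is nonzero because $\|h(y,r)\|=r$.

Let $x\in X$ with $\|x\|\ge r_0$. Follow the curve through $x$ outwards until its distance from $x$ first equals $(N+1)j$. This path consists of at most $N+1$ arcs, so one of them has length at least $j$. Let $\gamma$ parametrise that arc by length, and let $w\in W$ be in the part containing its tangents. Then $\|\gamma(s)-\gamma(0)-sw\|\le sj^{-2}\le1/j$ for $0\le s\le j$. Hence
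\[
X\subset\ball_{r_0}\cup\bigcup_{w\in W}\bigl(X(w,j,1/j)+\ball_{(N+1)j}\bigr).
\]
Narrow sets are closed under finite unions and under adding bounded sets. So there is a unit vector $w_j$ for which $X(w_j,j,1/j)$ is not narrow. Let $v$ be an accumulation point of the sequence $(w_j)$. Given $R$ and $\epsilon$, choose $j\ge R$ with $1/j+R\|w_j-v\|\le\epsilon$. Then $X(w_j,j,1/j)\subset X(v,R,\epsilon)$.
\end{proof}

\subsection{Hulls}
Let $\hull(X)$ be the smallest member of $\tau$ containing $X$.

\begin{lemma}\label{LemHull}
For affine $g$ we have $g(\hull(X))=\hull(g(X))$. In particular, for $a\in\hull(X)$ and an arbitrary map $\beta\colon X\to\IR^m$, there is $b\in\hull(\beta(X))$ such that $(a,b)$ is in the hull of the graph of $\beta$.
\end{lemma}
\begin{proof}
The set $g(\hull(X))$ is in $\tau$ and contains $g(X)$. The set $g^{-1}(\hull(g(X)))$ is in $\tau$ and contains $X$. This gives both inclusions. For the second statement, apply the first to the two projections of the graph.
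\end{proof}

\subsection{Defining the interval, two points and unions}
\begin{lemma}\label{LemInterval}
A proper subset $S$ of $\IR^n$ with an interior point defines $[0,1]$.
\end{lemma}
\begin{proof}
Restrict $S$ to a line through an interior point and a point outside $S$. In a suitable coordinate on this line, $(-1,0)\subset S$ and $\inf([0,\infty)\setminus S)=0$. Given $x>1$, choose $c\notin S$ with $0\le c<\frac{x-1}{2x}$. The affine map $t\mapsto c+\frac{t-x}{2x}$ sends $[0,1]$ into $(-1,0)$ and $x$ to $c$. So the preimage of $S$ contains $[0,1]$ and avoids $x$. Points $x<0$ are excluded by reflecting these preimages in $\frac12$. The intersection of all these sets is $[0,1]$.
\end{proof}

Put $M=\hull(\{0,1\})$. By Lemma \ref{LemHull},
\begin{equation}\label{EqM}
(1-\lambda)a+\lambda b\in S\qquad\text{for all }S\in\tau,\ a,b\in S,\ \lambda\in M.
\end{equation}

\begin{lemma}\label{LemTwo}
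Suppose that $M$ contains some $\lambda\in(0,1)$. Then $M\cap[0,1]$ is dense in $[0,1]$, and every member of $\tau$ which meets all lines in $G_\delta$ sets is convex.
\end{lemma}
\begin{proof}
Let $T\subset\IR$ be in $\tau$, and let $a<b$ be in $T$. Repeated subdivision by \eqref{EqM} shows that $T\cap[a,b]$ is dense in $[a,b]$. Suppose that $T$ is $G_\delta$ and $a<c<b$. The conditions $c-\lambda t\in T$ and $c+(1-\lambda)t\in T$ both describe dense $G_\delta$ sets of $t$ in a neighbourhood of $0$. By Baire's theorem some $t$ satisfies both, and \eqref{EqM} gives $c\in T$. Since convexity can be tested on lines, this proves the lemma.
\end{proof}

\begin{lemma}\label{LemUnion}
Let $\{0,1\}\in\tau$. Suppose that some $S\in\tau$ contains a line $s+\IR v$, but $S+\IR v\ne S$. Then $\tau$ is closed under finite unions.
\end{lemma}
\begin{proof}
Choose $t\in S$ with $t+\IR v\not\subset S$. The set
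\[
Z=\Bigl\{(x,b)\in\IR^2\Bigm| b\in\{0,1\}\land\bigwedge_{c\in\IR}(1-b)s+bt+cxv\in S\Bigr\}
\]
is in $\tau$ and equals $(\IR\times\{0\})\cup\{(0,1)\}$. For nonempty $X,Y\subset\IR^n$ in $\tau$, consider
\[
\Bigl\{z\Bigm|\exists x\in X,\,y\in Y,\,b\in\IR:\bigwedge_{i=1}^n\bigl((z_i-x_i,b)\in Z\land(z_i-y_i,1-b)\in Z\bigr)\Bigr\}.
\]
The conjunction says $z=x$ if $b=1$ and $z=y$ if $b=0$, and it is false otherwise. So this set is $X\cup Y$.
\end{proof}

\section{Defining arbitrary sets}\label{SecArb}
We now describe the pp-families above the representatives.

\subsection{Finite, compact and bounded sets}
\begin{lemma}\label{LemFKB}
Let $\{0,1\}\in\tau$. Then $\cF\subset\tau$. If also $[0,1]\in\tau$, then $\cK\subset\tau$. If in addition $\tau$ contains a set which is not closed, then $\cB\subset\tau$.
\end{lemma}
\begin{proof}
As $\tau$ is closed under adding vector subspaces, it suffices to define the finite, compact and bounded sets. A nonempty finite set is a linear image of $\{x\in\{0,1\}^k\mid\sum_i x_i=1\}$ for some $k$.

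For compact $K\subset\IR^n$ and $\epsilon>0$, choose a finite $F_\epsilon\subset K$ with $K\subset F_\epsilon+[-\epsilon,\epsilon]^n$. The intersection of these sums is $K$.

Finally let $S\in\tau$, and let $s_j\in S$ converge to $s\notin S$. Let $X$ be bounded and $a\notin X$. The closure $K$ of
\[
\{(x,s_{\lceil1/\|x-a\|\rceil})\mid x\in X\}
\]
is compact, and $(a,y)\in K$ implies $y=s$. Thus $\{x\mid\exists y\in S:(x,y)\in K\}$ is a member of $\tau$ which contains $X$ and avoids $a$. Intersect over all $a\notin X$.
\end{proof}

\begin{lemma}\label{LemCover}
If $\cF\subset\tau\subset\cU$, then $\tau\in\{\cF,\cU\}$. If $\cK\subset\tau\subset\cL$, then $\tau\in\{\cK,\cL\}$.
\end{lemma}
\begin{proof}
If $\tau$ is closed under finite unions, it equals $\cU$ in the first case. In the second case it contains all slabs, so it equals $\cL$.

Otherwise let $S\in\tau$, and let $V$ be spanned by the directions of the lines in $S$. Lemma \ref{LemUnion} gives $S+V=S$. Hence $S=S_0+V$, where $S_0=S\cap V^\perp$ is in $\tau$ and contains no line. In the first case, $S_0$ is finite. In the second case, $S_0$ is closed. If it were unbounded, it would lie in an ultrafilter $p$ without bounded members. Then $A(p)$ would have positive dimension, and $A(p)\subset S_0$ by Lemma \ref{LemFlat}. So $S_0$ is compact.
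\end{proof}

\subsection{Definitions from all bounded sets}
In this subsection we assume $\cB\subset\tau$. We will see that taking the hull of a set only adds a vector subspace. To find this subspace, put
\[
X^+=(X\times\{1\})\cup\{(0,0)\},\qquad D(X)=\{v\in\IR^n\mid(v,0)\in\hull(X^+)\}
\]
for nonempty $X\subset\IR^n$. Clearly $0\in D(X)$, and $D$ is monotone.

\begin{lemma}\label{LemD}
For nonempty $X,Y\subset\IR^n$, the following hold.
\begin{enumerate}
\item $D(g(X))=g(D(X))$ for linear $g$, and $D(\hull(X))=D(X)$.
\item $D(X+Y)\subset D(X)+D(Y)$, and $D(Y)=\{0\}$ if $Y$ is bounded.
\item $\hull(X)=X+D(X)$.
\item $D(X)$ is a vector subspace.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Apply Lemma \ref{LemHull} to $g\times\mathrm{id}$ for the first equation. Applied to $x\mapsto(x,1)$, it gives $\hull(X)^+\subset\hull(X^+)$ and hence the second.

2. The set $\{(x+y,c)\mid(x,c)\in\hull(X^+),\ (y,c)\in\hull(Y^+)\}$ is in $\tau$ and contains $(X+Y)^+$. If $Y$ is bounded, then $Y^+\in\tau$.

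3. For $x_0\in X$, the affine map $(x,c)\mapsto x+(1-c)x_0$ sends $X^+$ into $X$. So $x_0+D(X)\subset\hull(X)$.

Conversely let $a\in\hull(X)$, and choose an injection $\beta\colon X\to[0,1]$. Take $b$ as in Lemma \ref{LemHull}. The bounded set $\beta(X)$ is its own hull, so $b=\beta(x_0)$ for some $x_0\in X$. Let $\chi$ be the indicator function of $X\setminus\{x_0\}$. A second application of Lemma \ref{LemHull} gives $c$ with
\[
(a,b,c)\in\hull(G),\qquad G=\{(x,\beta(x),\chi(x))\mid x\in X\}.
\]
The projection of $G$ to the last two coordinates is bounded, so it contains $(b,c)$. As $\beta$ is injective, $c=0$. The affine map $(x,s,t)\mapsto(x-(1-t)x_0,t)$ sends $G$ into $X^+$. Therefore $a-x_0\in D(X)$.

4. Suppose first that $[0,\infty)\in\tau$. By Theorem \ref{ThmMeyer}, the convex set $(\IR^n\times(0,\infty))\cup\{(0,0)\}$ is in $\tau$. It contains $X^+$, so $D(X)=\{0\}$.

Now suppose $[0,\infty)\notin\tau$. Then $H=D([0,\infty))$ contains a negative number by 3, and thus all negative numbers by 1. So $\hull([0,\infty))=\IR$, and 1 gives $H=D(\IR)=-H$. Hence $H=\IR$. Since $[0,\infty)=\IN+[0,1]$, we get $D(\IN)=\IR$ from 2.

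Let $S=\hull(X)$ and $x_0\in S$. By 1 and 3 we have $S+D(X)=S$. For $v,w\in D(X)$, it follows that $\IN(v+w)\subset S-x_0$. Consequently
\[
\IR(v+w)=D(\IN(v+w))\subset D(S-x_0)\subset D(S)=D(X).
\]
This gives closure under sums and, with $w=0$, under real multiples.
\end{proof}

\begin{thm}\label{ThmBorn}
If $\cB\subset\tau$, then $\cI=\{\emptyset\}\cup\{B\subset\IR\mid B\ne\emptyset,\ D(B)=\{0\}\}$ is a bornology and $\tau=\cB_\cI$.
\end{thm}
\begin{proof}
The first claim follows from parts 1 and 2 of Lemma \ref{LemD}. If $S\in\tau$ is nonempty, then $V=D(S)$ is a vector subspace with $S+V=S$, and $D(\ell(S))=\ell(V)=\{0\}$ for $\ell\in V^0$. Thus $S\in\cB_\cI$.

Conversely let $V$ witness that a nonempty set $S$ is in $\cB_\cI$. Then $\ell(D(S))=D(\ell(S))=\{0\}$ for all $\ell\in V^0$, so $D(S)\subset V$. Hence $\hull(S)=S+D(S)=S$.
\end{proof}

\subsection{Families of closed sets}
In this subsection we assume that $\cK\subset\tau$ and that all members of $\tau$ are closed. Such a family has a compactness property even for its unbounded members.

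\begin{lemma}\label{LemCompact}
A collection of subsets of $\IR$ in $\tau$ with the finite intersection property has a common point.
\end{lemma}
\begin{proof}
The sets are closed, so countably many of them have the same intersection. It therefore suffices to treat a decreasing sequence $T_1\supset T_2\supset\cdots$ of nonempty members. Choose $t_j\in T_j$ and let $G=\{(t_j,1/j)\mid j\ge1\}$. The projection of $\hull(G)$ to the second coordinate is closed. So $(a,0)\in\hull(G)$ for some $a$.

Fix $k$. The set
\[
K=\{(t_j-t_k,1/j)\mid1\le j<k\}\cup(\{0\}\times[0,1/k])
\]
is compact. Thus $(T_k\times\{0\})+K$ is in $\tau$. It contains $G$ and hence $(a,0)$, which means $a\in T_k$.
\end{proof}

\begin{lemma}\label{LemWide}
If $X\subset\IR^d$ is convex or o-minimal and not narrow, then $\hull(X)=\IR^d$.
\end{lemma}
\begin{proof}
We use induction on $d$. For $d=0$, the assumption says that $X$ is nonempty. For $d\ge1$, take $v$ from Lemma \ref{LemSegments} and a linear surjection $\pi\colon\IR^d\to\IR^{d-1}$ with kernel $\IR v$. Put $S=\hull(X)$ and fix $\epsilon>0$.

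For every $R$, the set $\pi(X(v,R,\epsilon))$ is convex or o-minimal. It is not narrow, since a cover by slabs could be pulled back along $\pi$. So its hull is $\IR^{d-1}$. The set $S(v,R,\epsilon)$ is an intersection of translates of $S+\ball_\epsilon$ and thus lies in $\tau$. It follows that $\pi(S(v,R,\epsilon))=\IR^{d-1}$.

Hence, for each $z\in\IR^d$, the set $T=\{t\mid z+tv\in S+\ball_\epsilon\}\in\tau$ contains arbitrarily long intervals. The sets $\{t\mid[t-j,t+j]\subset T\}$ form a decreasing sequence of nonempty members of $\tau$. They have a common point by Lemma \ref{LemCompact}, so $T=\IR$. Thus $S+\ball_\epsilon=\IR^d$ for every $\epsilon$. As $S$ is closed, $S=\IR^d$.
\end{proof}

\begin{thm}\label{ThmClosed}
Every tame member $S$ of $\tau$ is in $\cL$.
\end{thm}
\begin{proof}
We apply Lemma \ref{LemFlat}. An ultrafilter $p$ containing $S\subset\IR^n$ contains a convex or o-minimal subset $X$ of $S$. Choose affine coordinates with $A(p)=\IR^d\times\{0\}$, and let $\pi$ be the projection to $\IR^d$. For every $\epsilon>0$, the set $P_\epsilon=\IR^d\times[-\epsilon,\epsilon]^{n-d}$ is in $p$.

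Since $A(\pi p)=\IR^d$, no member of $\pi p$ is narrow. In particular, Lemma \ref{LemWide} applies to $\pi(X\cap P_\epsilon)$ and gives
\[
\IR^d=\hull(\pi(X\cap P_\epsilon))\subset\pi(S\cap P_\epsilon).
\]
Letting $\epsilon\to0$, we obtain $A(p)\subset\overline S=S$.
\end{proof}

\section{Non-definability}\label{SecNon}
We turn to upper bounds on what a set can define.

\subsection{The families are closed under definitions}
\begin{lemma}\label{LemFamilies}
The families $\cF,\cU,\cK,\cL$ and all $\cB_\cI$ are pp-families.
\end{lemma}
\begin{proof}
The family $\cF$ arises from Definition \ref{DefBorn} when $\cI$ is replaced by the finite sets, so we can treat it together with $\cB_\cI$. Let $g$ be affine with linear part $g_0$. If $V$ is a witness for $S$, then $g_0(V)$ is a witness for the image $g(S)$. If $V$ is a witness for $T$, then $g_0^{-1}(V)$ is a witness for $g^{-1}(T)$, because every form vanishing on $g_0^{-1}(V)$ equals $\ell\circ g_0$ for some $\ell\in V^0$.

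Let $S=\bigcap_i S_i$, where $S_i$ has the witness $V_i$, and put $V=\bigcap_iV_i$. Then $S+V=S$. Every $\ell\in V^0$ is a finite sum of forms $\ell_i\in V_i^0$, and so $\ell(S)\subset\sum_i\ell_i(S_i)\in\cI$.

The family $\cK$ is closed under affine images. It consists of the closed members of $\cB$, which settles preimages and intersections.

For $\cU$, images and preimages are clear. Its members are algebraic sets, so every intersection equals a finite one by Hilbert's basis theorem.

For $\cL$, preimages and intersections are clear. Let $S\in\cL$ and let $g$ be affine. Every ultrafilter containing $g(S)$ has the form $gp$ with $S\in p$. Lemma \ref{LemFlat} gives $A(gp)=g(A(p))\subset g(S)$, and hence $g(S)\in\cL$.
\end{proof}

\subsection{Curves which define no interval}
Fix a free ultrafilter $u$ on $\IN$. Let $\IR^*=\IR^\IN/u$ be the ultrapower, regarded as a real vector space containing $\IR$. For $J\subset\IR$, let $J^*$ consist of the classes of sequences in $J$. Functions on $\IR$ act termwise on $\IR^*$.

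The next lemma is a linear analogue of the Schanuel-type inequalities for generic functions, see \cite{Zil02,LeG10}. The idea of using such an inequality to make free choices comes from that area.

\begin{lemma}\label{LemSchanuel}
There is a real entire function $g$ such that
\[
\dim\spn\bigl(1,x_1,g(x_1),\dots,x_k,g(x_k)\bigr)\ge k+2
\]
for all $k\ge1$ and all distinct $x_1,\dots,x_k\in[0,1]^*\setminus\IR$.
\end{lemma}
\begin{proof}
Let $g(t)=\sum_jc_jt^j$, with the $c_j$ independent and uniformly distributed in $[0,1/j!]$. Fix $k$ and put $N=2k(k+1)$. Call $g$ \de{$k$-special} if there are $C^N$ germs $t_1(s),\dots,t_k(s)$ at $s=0$ such that
\begin{itemize}
\item the $t_i(0)$ are distinct, all $t_i'(0)$ are nonzero, $t_1(s)=t_1(0)+s$, and
\item the germs $1$, $t_i$ and $g\circ t_i$ span a space of dimension at most $k+1$.
\end{itemize}
We first show that almost surely $g$ is not $k$-special.

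If it is, the span is generated by $1,s$ and germs $w_2,\dots,w_k$ vanishing at $0$. Record the derivatives of orders $1,\dots,N$ of each $w_j$ at $0$, and the $2k(k+1)=N$ coefficients which express the $t_i$ and $g\circ t_i$ in these generators. This gives a point $\theta\in\IR^{kN}$. The $N$-jets of $t_i$ and $g\circ t_i$ at $0$ are polynomial functions of $\theta$. Write $a_i(\theta)$ for $t_i(0)$, and let $\Theta\subset\IR^{kN}$ be the open set on which the $t_i(0)$ are distinct and the $t_i'(0)$ are nonzero. Solving the chain rule for the derivatives of $g$ gives smooth functions $\Psi_{i,m}$ on $\Theta$, independent of $g$, with
\begin{equation}\label{EqJets}
g^{(m)}(a_i(\theta))=\Psi_{i,m}(\theta)\qquad(1\le i\le k,\ 0\le m\le N).
\end{equation}
The sequences $(c_j)$ for which \eqref{EqJets} has a solution $\theta\in\Theta$ form a $\sigma$-compact set, which is therefore measurable. Put $Q=k(N+1)$ and fix all $c_j$ with $j\ge Q$. By Hermite interpolation, \eqref{EqJets} determines $(c_0,\dots,c_{Q-1})$ as a smooth function of $\theta$. Its image is a null set because $kN<Q$. Fubini's theorem proves the claim.

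Choose $g$ which is $k$-special for no $k$, and suppose that $x_1,\dots,x_k$ violate the inequality. The real affine equations satisfied by $(x_i,g(x_i))_{i\le k}$ cut out an affine subspace $A\subset\IR^{2k}$ of dimension at most $k$. The set
\[
\{t\in[0,1]^k\mid(t_i,g(t_i))_{i\le k}\in A\}
\]
belongs to $\IR_{\mathrm{an}}$. Decompose it into $C^N$ cells. One cell $C$ contains $u$-almost all terms of a sequence representing $(x_1,\dots,x_k)$. Each coordinate function has finitely many critical values on $C$, as one sees by decomposing its critical set into $C^1$ cells. The $x_i$ are distinct and not real. So some term of the sequence is a point of $C$ with distinct coordinates at which no coordinate function is critical.

Choose a $C^N$ curve in $C$ through this point along which all coordinates have nonzero derivative, and parametrise it by the first coordinate. As $\dim A\le k$, this curve shows that $g$ is $k$-special, a contradiction.
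\end{proof}

We use Rado's theorem \cite{Rad42,Rad49}: a possibly infinite family of finite subsets of a vector space has a linearly independent system of representatives if, for each $k$, any $k$ of the sets together span a space of dimension at least $k$.

\begin{proof}[Proof of Theorem \ref{ThmCurves}]
Take $g$ from Lemma \ref{LemSchanuel}. It is analytic and not affine, so $S_r\notin\cU$. Let $0<r<r'<1$, choose $x_0\in(r,r']^*\setminus\IR$, and put $W=\spn(1,x_0,g(x_0))$. Then $\dim W=3$. For distinct $x_1,\dots,x_k\in[0,r]^*\setminus\IR$, the lemma applied to $x_0,\dots,x_k$ shows that the sets $\{x_i,g(x_i)\}$ with $1\le i\le k$ span at least $k$ dimensions in $\IR^*/W$.

By Rado's theorem we can pick $y_x\in\{x,g(x)\}$ for all $x\in[0,r]^*\setminus\IR$ so that the $y_x$ are linearly independent modulo $W$. Hence there is a linear map $f\colon\IR^*\to\IR$ with
\[
f(1)=1,\qquad f(x_0)=f(g(x_0))=2,\qquad f(y_x)=0\text{ for all }x.
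\]
Regard $f$ as a map on $\IR^\IN$. We check that it preserves $S_r$. A sequence in $S_r$ lies $u$-almost everywhere on one axis or on the arc. In the first case it is mapped to that axis. In the second case it represents $(x,g(x))$ with $x\in[0,r]^*$. If $x$ is real, this point is fixed. Otherwise its image lies on an axis, since $f(y_x)=0$.

On the other hand, $f$ preserves neither $[0,1]$ nor $S_{r'}$, because $f(x_0)=2$ and $(2,2)\notin S_{r'}$. So $S_r$ defines neither of these sets.
\end{proof}

\subsection{The algebraic numbers}
Here polymorphisms will not help. We use a system of partial maps with an extension property, as is customary in infinitary logic.

\begin{lemma}\label{LemAlg}
The sets $\IQ$ and $[0,\infty)$ do not define $\IA$.
\end{lemma}
\begin{proof}
Let $\Lambda\subset\IR^\IN$ be the real span of $\IQ^\IN$. Consider finite-dimensional subspaces $E\subset\IR^\IN$ such that $\one\in E$ and $E\cap\Lambda$ is spanned by rational sequences. Call a linear map $f\colon E\to\IR$ on such a space \de{good} if $f(\one)=1$, if $f$ maps rational sequences to $\IQ$, and if $f$ is strictly positive, that is, $f(x)>0$ for all nonzero $x\ge0$ in $E$.

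We claim that a good $f$ has a good extension whose domain contains any given $y\in\IR^\IN$. Choose a finite-dimensional space $U\supset(E+\IR y)\cap\Lambda$ spanned by rational sequences, and put $E'=E+\IR y+U$. Then $E'\cap\Lambda=U$. The nonnegative sequences in $E'$ form a closed pointed cone. It has a compact convex base, which is disjoint from $\ker f$. Separating the two and normalising at $\one$, we obtain a strictly positive extension of $f$ to $E'$.

Extend a $\IQ$-basis of $E\cap\IQ^\IN$ to a $\IQ$-basis of $U\cap\IQ^\IN$. Rational sequences which are independent over $\IQ$ are independent over $\IR$. So this is a real basis of $U$, and the new basis vectors are independent modulo $E$, because $E\cap U=E\cap\Lambda$. Strict positivity is an open condition on the dual of $E'$. We can therefore perturb the extension, keeping it fixed on $E$, until its values on the new basis vectors are rational. This proves the claim.

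Consider all sets $S\subset\IR^n$ such that $f(x)\in S$ whenever $f\colon E\to\IR$ is good and $x\in E^n$ has its terms in $S$. They form a pp-family. Indeed, preimages and intersections are immediate. For an affine image of $S$, lift the given sequence to $S$ and extend $f$ to the coordinates of the lift. This family contains $\IQ$ and $[0,\infty)$.

Let $x$ enumerate $\IA$. The terms of a sequence in $\Lambda$ span a finite-dimensional space over $\IQ$, so $x\notin\Lambda$. As $x$ is unbounded in both directions, the nonnegative sequences in $\spn(\one,x)$ are constant. Hence $f(\one)=1$ together with any transcendental value $f(x)$ gives a good map on this span. So $\IA$ is not in the family.
\end{proof}

\section{Detailed results and corollaries}\label{SecFinal}
It remains to put the pieces together.

\subsection{Arbitrary relations}
\begin{proof}[Proof of Theorem \ref{ThmGeneral}]
We have $\{0,1\}\subset M\subset[0,1]$. If $M=[0,1]$, all members of $\tau$ are convex by \eqref{EqM}, and Theorem \ref{ThmMeyer} gives case 1. If $M=\{0,1\}$, then Lemma \ref{LemFKB} gives case 3 or $\cB\subset\tau$, and the latter is case 2 by Theorem \ref{ThmBorn}. Otherwise $M$ is not convex, and Lemma \ref{LemTwo} gives case 4.

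The cases exclude each other. Only case 1 has no non-convex member, $\{0,1\}$ is a member exactly in cases 2 and 3, and $(0,1)$ distinguishes these two.

By Lemmas \ref{LemInterval}, \ref{LemFKB} and \ref{LemFamilies} and Theorem \ref{ThmBorn}, the pp-families containing $(0,1)$ and $\{0,1\}$ are exactly the $\cB_\cI$. A proper subset of $\IR$ is in $\cB_\cI$ if and only if it is in $\cI$, and $\IR\in\cI$ if and only if $[0,\infty)\in\cI$. So $\cB_\cI\subset\cB_{\cI'}$ is equivalent to $\cI\subset\cI'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorGdelta}]
In both statements, the family contains $[0,1]$ by Lemma \ref{LemInterval}. It also contains a non-convex $G_\delta$ set and a set which is not closed. So it falls under case 2 of Theorem \ref{ThmGeneral}, and it is the smallest family $\cB_{\cI'}$ containing $S$. Every witness for $S\in\cB_{\cI'}$ is contained in $V$, and then $V$ is a witness too. Thus $S\in\cB_{\cI'}$ if and only if $\cI\subset\cI'$.
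\end{proof}

\subsection{The twelve classes}
\begin{proof}[Proof of Theorem \ref{ThmTwelve}]
Put $\tau=\langle\Sigma\rangle$. By Theorem \ref{ThmMeyer} we may assume that some member of $\Sigma$ is not convex.

Suppose $\Sigma\subset\cU$. Then $\tau\subset\cU$, and some line meets a member of $\Sigma$ in a finite set with at least two points. Mapping its extreme points to $0$ and $1$, we see that $M$ is a finite subset of $[0,1]$. By Lemma \ref{LemTwo}, $M=\{0,1\}$. Lemmas \ref{LemFKB} and \ref{LemCover} give $\tau\in\{\cF,\cU\}$.

Suppose $[0,1]\in\tau$. Finite unions of intervals are $G_\delta$, so we are in case 2 or 3 of Theorem \ref{ThmGeneral}. In case 3, Theorem \ref{ThmClosed} gives $\Sigma\subset\cL$. Thus $\cK\subset\tau\subset\cL$, and $\tau\in\{\cK,\cL\}$ by Lemma \ref{LemCover}. In case 2, write $\tau=\cB_\cI$. If $\Sigma\subset\cB$, then $\tau=\cB$. Otherwise there are $S\in\Sigma$ and a form $\ell$ such that $\ell(S)\in\cI$ is unbounded. As $S$ has finitely many connected components, $\ell(S)$ contains a ray. Hence $\IR\in\cI$ and $\tau=\cP$.

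Next we show that \eqref{EqAss} is automatic in the stated cases. Let $S$ be a tame set which does not define $[0,1]$. We use Lemma \ref{LemInterval} three times. If $S$ has an interior point, then $S=\IR^n$. If $S$ is bounded, its coordinate projections are bounded finite unions of intervals without interior, so $S$ is finite. If $S$ is a finite union of convex sets, note that every line containing a nontrivial segment of $S$ lies in $S$. Considering the lines through a relative interior point, we see that $S$ contains the affine hull of each convex piece. In all three cases $S\in\cU$.

The inclusions in the diagram follow from the definitions, Theorem \ref{ThmMeyer} and Lemma \ref{LemFKB}. Here we use that $\cL$ is closed under finite unions. All other inclusions are excluded by the strictness of the chain $\cC_1\subsetneq\dots\subsetneq\cC_6$ and the following facts:
\[
[0,1]\in\cC_2\setminus\cU,\qquad(0,1)\in\cC_3\setminus\cL,\qquad\{0,1\}\in\cF\setminus\cC_6,
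\]
the generator of $\cC_5$ is not in $\cB$, and the cross is in $\cU\setminus\cB$. The last two hold because a member of $\cB$ is invariant under translation along every line it contains.

Finally, each of the sets 7 to 12 is a finite union of convex sets. So it generates the smallest of the twelve families containing it. These are $\cF,\cU,\cK,\cL,\cB$ and $\cP$, respectively.
\end{proof}

\subsection{Application to polymorphisms}
\begin{proof}[Proof of Theorem \ref{ThmPoly}]
The convex families are covered by Theorem \ref{ThmMeyer}. For the others, it suffices to find, for every $T\subset\IR^n$ and $a\in\hull(T)$, a sequence $x$ in $T$ and a polymorphism $f$ with $f(x)=a$.

Let $\tau=\cB_\cI$, with $\cI$ as in Theorem \ref{ThmBorn}. By Lemma \ref{LemD}, write $a=x_0+v$ with $x_0\in T$ and $v\in D(T)$. Choose a sequence $x$ which starts with $x_0$ and is dense in $T$. Then $T\subset x(\IN)+\ball_1$, so $v\in D(x(\IN))$. The real sequences with range in $\cI$ form a subspace $E_\cI$ of $\IR^\IN$. If a form $\ell$ satisfies $\ell\circ x\in E_\cI$, then $\ell(v)\in D(\ell(x(\IN)))=\{0\}$. Hence there is a linear map $h\colon\IR^\IN\to\IR$ which vanishes on $E_\cI$ and has $h(x)=v$. Put $f(y)=y_0+h(y)$, so that $f(\one)=1$ and $f(x)=a$. If $S\in\cB_\cI$ has the witness $V$ and $y$ is a sequence in $S$, then $\ell(h(y))=h(\ell\circ y)=0$ for all $\ell\in V^0$. So $f(y)\in S+V=S$.

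Now let $\tau$ be $\cF$, $\cU$ or a family in case 3. Its members are closed, and the conclusion of Lemma \ref{LemCompact} holds. For $\cF$ and $\cU$, this is because their proper subsets of $\IR$ are finite. Choose a dense sequence $x$ in $T$. Then $a\in\hull(x(\IN))$.

Call a linear map $f$ on a subspace $E\subset\IR^\IN$ admissible if $f(y)\in\hull(y(\IN))$ for all $m$ and all $y\in E^m$. On the span of $\one$ and the coordinates of $x$, the values $f(\one)=1$ and $f(x)=a$ define a linear map, since $a$ is in the affine hull of $x(\IN)$. It is admissible by Lemma \ref{LemHull}. By Zorn's lemma, extend it to a maximal admissible map $f\colon E\to\IR$. Suppose $z\notin E$. For $y\in E^m$, the set
\[
T_y=\{b\in\IR\mid(f(y),b)\in\hull((y,z)(\IN))\}
\]
is in $\tau$. By Lemma \ref{LemHull}, it is nonempty and $T_{(y,y')}\subset T_y\cap T_{y'}$. So all $T_y$ have a common point $b$. Every finite tuple from $E+\IR z$ is a linear image of some $(y,z)$. Thus $f(z)=b$ defines an admissible extension, which is a contradiction. Hence $E=\IR^\IN$, and $f$ is a polymorphism.

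For the last statement, Lemma \ref{LemAlg} leaves us to show that every polymorphism $f\colon\IR^I\to\IR$ of $\langle\IQ,[0,\infty)\rangle$ preserves $\IA$. A map $I\to\IA$ factors through some $\nu\colon I\to\IN$. Replacing $f$ by $y\mapsto f(y\circ\nu)$, we may assume $I=\IN$.

Suppose that $f$ does not depend on finitely many terms only. Splitting into positive and negative parts and scaling, we find for every $j$ a sequence $z^j\ge0$ whose first $j$ terms vanish and with $f(z^j)\ge1$. The sum $z=\sum_jz^j$ is finite in each term. As $f$ preserves $[0,\infty)$, we get $f(z)\ge j$ for all $j$, which is impossible. So $f(y)=\sum_{j\le k}\lambda_jy_j$ for some $k$. The $\lambda_j$ are rational because $f$ preserves $\IQ$. Therefore $f$ preserves $\IA$.
\end{proof}

\end{document}
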